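# A SHORT PROOF OF KIM'S THEOREM ON LASCAR STRONG TYPES

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Kim proved that in a countable small simple theory, Lascar strong types and strong types agree over every set. We prove this directly from the absence of the tree property, without the forking calculus or any form of the Independence Theorem.

## §1. Introduction.

A family of sets $\langle X_i\mid i\in I\rangle$ is *$k$-inconsistent* if no point lies in $X_i$ for $k$ different indices $i$. A definable set $X$, or a formula defining it, *divides* over $A$ if for some $k$ there is a $k$-inconsistent family $\langle X_i\mid i<\omega\rangle$ of images of $X$ under $A$-automorphisms. By Ramsey's theorem and compactness, this agrees with the definition by indiscernible sequences. A type *forks* over $A$ if it implies a finite disjunction of formulas dividing over $A$. A theory $T$ is *simple* if for each $p\in S(B)$ there is $A\subseteq B$ with $|A|\le|T|$ over which $p$ does not fork. It is *small* if $S_n(\emptyset)$ is countable for each $n$.

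**Definition 1.** (i) Write $\bar a\sim_A\bar b$ if $\bar a$ and $\bar b$ have the same type over some model containing $A$.

(ii) The relation $Lstp(\bar a/A)=Lstp(\bar b/A)$ is the transitive closure of $\sim_A$.

(iii) $stp(\bar a/A)=stp(\bar b/A)$ means that $F(\bar a,\bar b)$ holds for every $A$-definable equivalence relation $F$ with finitely many classes.

Kim [K, Theorem 20] showed that (ii) and (iii) coincide, for every $A$, when $T$ is countable, small and simple. His proof has two parts. Simplicity makes equality of Lascar strong types type-definable, in a way that reduces the problem to finite $A$. Smallness then turns a type-definable equivalence relation into an intersection of definable ones.

Most of the work lies behind the first part. In [K] it is drawn from results of Kim and Pillay [KP], which rest on the forking calculus. Shami [Sha] and Casanovas [C] shortened the route through the Independence Theorem. Ben Yaacov and Chernikov [BC] gave another route, valid over extension bases in NTP$_2$ theories, through array dividing, universal Morley sequences and the chain condition. Every earlier proof known to us first develops the theory of dividing along Morley sequences and then proves an amalgamation theorem.

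We replace both steps by two short lemmas. Finitely many dividing sets cannot cover the points of a consistent formula in a model (Lemma 5). This and the pigeonhole principle show that a suitably generic tuple which is $\sim_A$-related to the first term of an indiscernible sequence is also $\sim_A$-related to the second (Lemma 6). The first part of Kim's proof follows at once. We do not use Kim's lemma, the equality of forking and dividing, symmetry, transitivity, or the Erdős–Rado theorem.

Several ingredients are borrowed. The proof of Lemma 5 is the familiar argument, with Shelah's local ranks [S], that a type does not fork over its domain, with one added step that moves a finite tree into a model. The configuration in Lemma 6 and the induction along a chain in Proposition 7 follow [BC, §3]; compare also [H]. Our contribution is to combine these so that the relation $\sim_A$ itself is carried along the chain, and no types have to be amalgamated. For the second part, Proposition 8 condenses the argument of [K]. It uses the separation idea of Pillay and Poizat [PPo], and the device, which Kim credits to Lascar, of naming a tuple and then quantifying it away. Related results on type-definable equivalence relations are in [KN] and [M].

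We need two classical facts, and include their proofs. A formula $\varphi(\bar z,\bar y)$ has the *tree property* if there are $k$ and tuples $\bar c_\eta$ ($\eta\in\omega^{<\omega}$) such that $\{\varphi(\bar z,\bar c_{\eta^\frown i})\mid i<\omega\}$ is $k$-inconsistent for each $\eta$, while $\{\varphi(\bar z,\bar c_{\nu|n})\mid 0<n<\omega\}$ is consistent for each $\nu\in\omega^\omega$.

**Fact 2.** ([S]) *In a simple theory no formula has the tree property.*

*Proof.* Given such a tree, use compactness to enlarge it to height $|T|^+$ and width $(2^{|T|})^+$. Choose successor nodes $\bar c_\alpha$ ($\alpha<|T|^+$) along a branch so that infinitely many siblings of $\bar c_\alpha$ share its type over $\bar c_{<\alpha}$. Then $\varphi(\bar z,\bar c_\alpha)$ divides over $\bar c_{<\alpha}$. A complete type over the branch containing all these formulas forks over each subset of size at most $|T|$. □

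**Fact 3.** *If $Lstp(\bar a/A)=Lstp(\bar b/A)$, then there are $\bar a=\bar b_0,\bar b_1,\dots,\bar b_m=\bar b$ such that each pair $\bar b_j,\bar b_{j+1}$ begins an infinite $A$-indiscernible sequence.*

*Proof.* We may assume $tp(\bar a/M)=tp(\bar b/M)$ for a model $M\supseteq A$. Take a global coheir of this type, and let $\bar e_i$ realize its restriction to $M\bar a\bar b\bar e_{<i}$. Both $\bar a,\bar e_0,\bar e_1,\dots$ and $\bar b,\bar e_0,\bar e_1,\dots$ are $M$-indiscernible. Extending the second sequence to order type $\mathbb Z$ and reading it backwards, we see that $\bar a,\bar e_0,\bar b$ is a chain as required. □

Throughout, $T$ is a complete $L$-theory with infinite models, and $\mathcal C$ is a monster model. Parameter sets and models are small and lie in $\mathcal C$. Tuples are finite unless we say otherwise (see Remark 10). We write $\bar a\equiv_A\bar b$ for $tp(\bar a/A)=tp(\bar b/A)$, and $\psi(M)$ for the set of tuples from $M$ satisfying $\psi$. Results of [K] are numbered as in the arXiv version.

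## §2. Lascar strong types in simple theories.

For a finite set $\Delta$ of $L(A)$-formulas $\delta(\bar x,\bar z)$, let $\bar x\equiv_{\Delta,\bar z}\bar y$ abbreviate
$$\bigwedge_{\delta\in\Delta}\big(\delta(\bar x,\bar z)\leftrightarrow\delta(\bar y,\bar z)\big).$$
For each value of $\bar z$, this is an equivalence relation with at most $2^{|\Delta|}$ classes. Let $\Lambda_A(\bar x,\bar y)$ be the set of all formulas
$$\exists\bar z\,\big(\psi(\bar z)\wedge\bar x\equiv_{\Delta,\bar z}\bar y\big),$$
where $\Delta$ is as above and $\psi(\bar z)$ is a consistent $L(A)$-formula. The following lemma is well known (cf. [Z]) and holds in any theory.

**Lemma 4.** *$\bar a\sim_A\bar b$ if and only if $\models\Lambda_A(\bar a,\bar b)$.*

*Proof.* If $\bar a\equiv_M\bar b$ with $M\supseteq A$, then any tuple in $\psi(M)$ is a witness for $\bar z$. Conversely, let the infinite tuple $\bar m$ enumerate a model containing $A$. If $\Lambda_A(\bar a,\bar b)$ holds, then by compactness there is $\bar m'\equiv_A\bar m$ with $\bar a\equiv_{A\bar m'}\bar b$. This $\bar m'$ also enumerates a model containing $A$. □

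The next lemma is the only place where simplicity enters.

**Lemma 5.** *Let $T$ be simple, let $M\supseteq A$ be a model, and let $\psi(\bar z)$ be a consistent $L(A)$-formula. Then $\psi(M)$ is not covered by finitely many definable sets that divide over $A$.*

*Proof.* Suppose $\psi(M)\subseteq X_1\cup\dots\cup X_r$, where each $X_l$ divides over $A$. One number $k$ witnesses this for all $l$. We may take all the $X_l$ to be instances of one $L$-formula $\varphi(\bar z,\bar y)$: if $X_l$ is an instance of $\varphi_l(\bar z,\bar y_l)$, use $\bigvee_l(u=u_l\wedge\varphi_l(\bar z,\bar y_l))$, with $u$ and the $u_l$ as further parameter variables.

Let $w\geq1$, and let $Y$ be any set of tuples, definable or not. Say that $Y$ *carries a $(0,w)$-tree* if $Y\neq\emptyset$. Say that $Y$ *carries an $(n+1,w)$-tree* if there is a $k$-inconsistent family $\langle Z_i\mid i<w\rangle$ of instances of $\varphi$ such that each $Y\cap Z_i$ carries an $(n,w)$-tree. These properties pass to supersets and to images under automorphisms. We make two observations.

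(a) *If $\psi(\mathcal C)$ carries an $(n,w)$-tree, so does $\psi(M)$.* Indeed, the tree consists of finitely many parameters for $\varphi$, together with one realization of $\psi$ for each branch. Its existence is expressed by an $L(A)$-sentence, and $M\prec\mathcal C$.

(b) *If $Y_1\cup\dots\cup Y_r$ carries an $(n,rw)$-tree, then some $Y_l$ carries an $(n,w)$-tree.* This is clear for $n=0$. For $n+1$, let $\langle Z_i\mid i<rw\rangle$ be the first level of the tree. By induction, for each $i$ there is $l$ such that $Y_l\cap Z_i$ carries an $(n,w)$-tree. Some $l$ serves for $w$ of the indices $i$, and this $Y_l$ carries an $(n+1,w)$-tree.

We now show by induction on $n$ that $\psi(\mathcal C)$ carries an $(n,w)$-tree for every $w$. The case $n=0$ is the consistency of $\psi$. Assume the statement for $n$, and fix $w$. By (a), $\psi(M)$ carries an $(n,rw)$-tree. By (b), some $\psi(M)\cap X_l$ carries an $(n,w)$-tree, and hence so does $\psi(\mathcal C)\cap X_l$. Choose $A$-automorphisms $f_i$ ($i<w$) such that $\langle f_i(X_l)\mid i<w\rangle$ is $k$-inconsistent. They preserve $\psi(\mathcal C)$, so each $\psi(\mathcal C)\cap f_i(X_l)$ carries an $(n,w)$-tree. Thus $\psi(\mathcal C)$ carries an $(n+1,w)$-tree.

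By compactness $\varphi$ has the tree property, contrary to Fact 2. □

**Lemma 6.** *Let $T$ be simple, and let $\langle\bar b_i\mid i<\omega\rangle$ be $A$-indiscernible. Suppose that no formula in $tp(\bar c/A\bar b_0\bar b_1)$ divides over $A$. If $\bar c\sim_A\bar b_0$, then $\bar c\sim_A\bar b_1$.*

*Proof.* Put $t(\bar x,\bar y,\bar y')=tp(\bar c\bar b_0\bar b_1/A)$. For each $i$, the sequence of pairs $\langle\bar b_i\bar b_j\mid j>i\rangle$ is $A$-indiscernible, and its terms realize $tp(\bar b_0\bar b_1/A)$. By the hypothesis on dividing, $\bigcup_{j>i}t(\bar x,\bar b_i,\bar b_j)$ has a realization $\bar c_i$. Hence
$$\bar c_i\bar b_i\equiv_A\bar c\bar b_0\qquad\text{and}\qquad\bar c_i\bar b_j\equiv_A\bar c\bar b_1\quad(i<j).$$

Suppose $\bar c\not\sim_A\bar b_1$. By Lemma 4, there are a consistent $\psi(\bar z)$ and a finite $\Delta$, both over $A$, such that $\bar c\not\equiv_{\Delta,\bar d}\bar b_1$ for all $\bar d\in\psi(\mathcal C)$. Therefore
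$$\bar c_i\not\equiv_{\Delta,\bar d}\bar b_j\qquad\text{for all }i<j\text{ and all }\bar d\in\psi(\mathcal C).\tag{$*$}$$
Consider the definable sets
$$X=\{\bar d\in\psi(\mathcal C)\mid\bar c\equiv_{\Delta,\bar d}\bar b_0\},\qquad X_i=\{\bar d\in\psi(\mathcal C)\mid\bar c_i\equiv_{\Delta,\bar d}\bar b_i\}.$$
Each $X_i$ is the image of $X$ under an $A$-automorphism. If $\bar d\in X_i$ and $i<j$, then $(*)$ gives $\bar b_i\not\equiv_{\Delta,\bar d}\bar b_j$. As $\equiv_{\Delta,\bar d}$ has at most $2^{|\Delta|}$ classes, $\bar d$ lies in $X_i$ for at most $2^{|\Delta|}$ indices $i$. So $X$ divides over $A$.

But $\bar c\equiv_M\bar b_0$ for some model $M\supseteq A$, and then $\psi(M)\subseteq X$. This contradicts Lemma 5. □

**Proposition 7.** *Let $T$ be simple. Then $Lstp(\bar a/A)=Lstp(\bar b/A)$ if and only if $\bar a\sim_A\bar c\sim_A\bar b$ for some $\bar c$.*

*Proof.* The direction from right to left is the definition. For the other, take $\bar a=\bar b_0,\dots,\bar b_m=\bar b$ as in Fact 3.

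By Lemma 5, no formula of $tp(\bar a/A)$ implies a finite disjunction of formulas dividing over $A$. So by compactness, $tp(\bar a/A)$ extends to a complete type $q$ over $\mathcal C$ containing no formula that divides over $A$. Pick a model $M\supseteq A$ and a realization $\bar a'$ of $q|M$. After moving $q$ and $M$ by an $A$-automorphism that sends $\bar a'$ to $\bar a$, we may assume that $\bar a$ realizes $q|M$.

Let $\bar c$ realize $q|M\bar b_0\dots\bar b_m$. Then $\bar c\equiv_M\bar a$, so $\bar c\sim_A\bar b_0$. Lemma 6 gives in turn $\bar c\sim_A\bar b_1,\ \dots,\ \bar c\sim_A\bar b_m$. □

## §3. Main theorems.

From now on $T$ is countable. The first result does not need simplicity; it is equivalent to [K, Theorem 22].

**Proposition 8.** *Let $T$ be small, let $B$ be finite, and let $E$ be an equivalence relation on $\mathcal C^n$ that is type-definable over $B$. If $\neg E(\bar a,\bar b)$, then there is a $B$-definable equivalence relation $F\supseteq E$ with $\neg F(\bar a,\bar b)$.*

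*Proof.* Identify $E$ with a partial type over $B$ closed under conjunction, and choose $\varepsilon\in E$ with $\neg\varepsilon(\bar a,\bar b)$. Call two sets *separated* if no $E$-class meets both. Since $T$ is small and $B\bar a$ is finite, we can list $S_n(B\bar a)$ as $\{p_i\mid i<\omega\}$.

We build increasing sequences of $B\bar a$-definable sets $U_i$ and $V_i$, with $U_i$ separated from $V_i$. Start with $U_0=\{\bar a\}$ and $V_0=\{\bar v\mid\neg\varepsilon(\bar a,\bar v)\}$. At stage $i$, the set of realizations of $p_i$ is separated from at least one of $U_i,V_i$. Otherwise, since all realizations of $p_i$ are conjugate over $B\bar a$, the $E$-class of any one of them would meet both $U_i$ and $V_i$. By compactness, some formula of $p_i$ defines a set separated from one of $U_i,V_i$. Add this set to the other one to obtain $U_{i+1},V_{i+1}$.

Every type over $B\bar a$ is eventually covered, so by compactness $U_i\cup V_i=\mathcal C^n$ for some $i$. Then $U_i$ is a union of $E$-classes which contains $\bar a$ and not $\bar b$. Let $\varphi(\bar x,\bar a)$ define it, where $\varphi\in L(B)$. By compactness there is $\varepsilon'\in E$ such that $\bar a$ satisfies
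$$\theta(\bar u):=\forall\bar x\bar y\,\big[\varepsilon'(\bar x,\bar y)\to(\varphi(\bar x,\bar u)\leftrightarrow\varphi(\bar y,\bar u))\big].$$
Put
$$F(\bar x,\bar y):=\forall\bar u\,\big[\theta(\bar u)\to(\varphi(\bar x,\bar u)\leftrightarrow\varphi(\bar y,\bar u))\big].$$
This is a $B$-definable equivalence relation implied by $\varepsilon'$. Taking $\bar u=\bar a$ shows that $\neg F(\bar a,\bar b)$. □

**Theorem 9.** (Kim) *Let $T$ be small and simple, and let $A$ be any set. Then $Lstp(\bar a/A)=Lstp(\bar b/A)$ if and only if $stp(\bar a/A)=stp(\bar b/A)$.*

*Proof.* A model containing $A$ meets every class of every $A$-definable equivalence relation with finitely many classes. So $\sim_A$, and hence its transitive closure, implies equality of strong types over $A$.

Now suppose $Lstp(\bar a/A)\neq Lstp(\bar b/A)$. By Lemma 4, the type $\Lambda_A(\bar a,\bar u)\cup\Lambda_A(\bar u,\bar b)$ is inconsistent. By compactness, so is $\Lambda_B(\bar a,\bar u)\cup\Lambda_B(\bar u,\bar b)$ for some finite $B\subseteq A$. Let $E$ be equality of Lascar strong types over $B$. By Proposition 7 and Lemma 4,
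$$E(\bar x,\bar y)\iff\exists\bar u\,\big(\Lambda_B(\bar x,\bar u)\wedge\Lambda_B(\bar u,\bar y)\big).$$
Thus $E$ is type-definable over $B$, and $\neg E(\bar a,\bar b)$.

Proposition 8 gives a $B$-definable equivalence relation $F\supseteq E$ with $\neg F(\bar a,\bar b)$. Tuples with the same type over a fixed countable model containing $B$ are $E$-equivalent. Hence $F$ has at most $2^{\aleph_0}$ classes, and by compactness it has finitely many. Therefore $stp(\bar a/A)\neq stp(\bar b/A)$. □

**Remark 10.** The theorem also holds for infinite tuples $\bar a,\bar b$. Keep $\bar z$ finite in the definition of $\Lambda_A$; then the proof of Lemma 4 is unchanged. The compactness step that produces $B$ also produces corresponding finite subtuples of $\bar a$ and $\bar b$ for which the type over $B$ is already inconsistent. The rest of the proof applies to those subtuples.
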